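\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bussproofs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\SKT}{\mathsf{SKT}}
\newcommand{\DKT}{\mathsf{DKT}}
\newcommand{\LKt}{\mathsf{G3Kt}}
\newcommand{\GP}{\mathit{GP}}
\newcommand{\s}{{\star}}
\newcommand{\sbar}{{\bar{\star}}}
\newcommand{\wc}{{\circ}}
\newcommand{\bc}{{\bullet}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\id}{(\mathsf{id})}
\newcommand{\wk}{(\mathsf{w})}
\newcommand{\ctr}{(\mathsf{c})}
\newcommand{\disp}{(\mathsf{dp})}
\newcommand{\gpr}{(\mathsf{GP})}
\newcommand{\pathr}{(\mathsf{Path})}
\newcommand{\boxr}{([\s])}
\newcommand{\diar}{(\dia{\s})}
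\newcommand{\cl}{\mathrm{cl}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\Lab}{\mathfrak{L}}

\title{Between Labeled and Display Proofs for Tense Logics\\ without Cut-Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciabattoni, Lyon, Ramanayake, and Tiu proved that display derivations translate effectively into labeled derivations for every extension of the tense logic $\Kt$ with general path axioms, and that labeled derivations of polytree sequents translate back for every extension with path axioms. Their proof of the second result passes through two auxiliary calculi and relies on cut-elimination. We give direct, self-contained proofs of both results, each by one induction on the given derivation. The main observation is that the structural rules of the display calculus can absorb a complete copy of a polytree sequent into the original, along any edge that the path rules generate. We use no auxiliary calculus, rule permutation, admissibility result, or cut. The translation into the display calculus preserves the logical inferences one for one.
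\end{abstract}

\section{Introduction}

A logic often has analytic calculi in several formalisms, and translations between them show how far these calculi express the same arguments. For tense logics, two of the main formalisms are display calculi~\cite{Bel82,Kra96} and labeled calculi~\cite{Sim94,Neg05,Bor08}. A display sequent is a tree. A labeled sequent is an arbitrary graph, and the rules that encode frame conditions may create cycles in it. Translating a labeled proof into a display proof is therefore the harder direction.

Building on~\cite{CLR18}, Ciabattoni, Lyon, Ramanayake, and Tiu~\cite{CLRT21} related the labeled calculus $\LKt$ to the one-sided display calculus $\SKT$, which is also called a \emph{shallow nested} calculus. They established the following.
\begin{description}
\item[Shallow nested to labeled:] For any set $\GP$ of general path axioms, derivations in $\SKT+\GP$ translate effectively into derivations in $\LKt+\GP$.
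\item[Labeled to shallow nested:] For any set $P$ of path axioms, derivations of labeled polytree sequents in $\LKt+P$ translate effectively into derivations in $\SKT+P$.
\end{description}
Here \emph{effectively} means that the output is computed from the input rule by rule, so an appeal to the completeness of the two calculi would not suffice.

The first translation in~\cite{CLRT21} uses the admissibility of weakening and contraction in the labeled calculus. The second has several stages. The axioms are closed under inverses and composition to define propagation rules. The path rules are then permuted upward until they disappear. The resulting derivation is shown to contain only polytrees, and is rewritten in a deep nested calculus $\DKT$. Finally, a theorem of Gor\'e, Postniece, and Tiu~\cite{GPT11} returns to $\SKT$ by means of cut-elimination.

Later work has extended parts of this route. Lyon and Ostropolski-Nalewaja~\cite{LO} treat the exchange of Horn rules for propagation rules in an abstract setting. Lyon~\cite{Lyo24} gives direct polynomial-time translations for all primitive tense logics, between display proofs and a restricted class of labeled proofs that he calls \emph{strict}; see also the survey~\cite{Jungle}. We know of no earlier translation of \emph{arbitrary} derivations in $\LKt+P$ into $\SKT+P$ that avoids the stages above.

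This paper gives such a translation. In each labeled sequent we ignore the relational atoms added by path rules, which leaves a polytree $T$. Write $T_x$ for the nested sequent obtained by rooting $T$ at the label $x$. The only inference that causes trouble is a diamond inference along an ignored atom $Rxy$, since $y$ need not be a child of $x$ in $T_x$. We handle it by using \emph{the whole sequent} $T_y$ as a child. The ordinary diamond rule applies to $\wc\{T_y\}$, and it remains to turn $\wc\{T_y\}$ into $T_x$ by structural rules. If $Rxy$ is an edge of $T$, this takes only display, weakening, and contraction. The property then passes to the other atoms because it composes along paths (Lemma~\ref{lem:absorb}).

Several ingredients are borrowed. The correspondence between nested sequents and polytrees comes from~\cite{CLR18,CLRT21}. Keeping a tree of labels while consulting its Horn closure goes back to Simpson~\cite{Sim94}, and also underlies propagation rules~\cite{CCGH97,GPT11,TIG12}. Inverse axioms, and the merging of two nestings known as the medial rule, appear in~\cite{GPT11}. Our contribution is Lemma~\ref{lem:absorb} and its use to simulate diamond inferences without cut. We also prove the first translation without admissibility lemmas, using Hintikka's familiar saturation conditions. No result from the literature is assumed in either proof.

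Section~\ref{sec:calculi} recalls the calculi, and Section~\ref{sec:poly} recalls polytrees. Sections~\ref{sec:forward} and~\ref{sec:back} contain the two translations and can be read independently of each other. Section~\ref{sec:end} discusses the scope of the method.

\section{Shallow Nested and Labeled Calculi}\label{sec:calculi}

Formulae are in negation normal form:
\[
A ::= p \mid \overline{p} \mid A\lor A \mid A\land A \mid \square A \mid \lozenge A \mid \blacksquare A \mid \blacklozenge A .
\]
To treat the future and the past together, let $\s$ range over $\{\wc,\bc\}$, and let $\sbar$ be the other of the two symbols. Put $[\wc]=\square$, $\dia{\wc}=\lozenge$, $[\bc]=\blacksquare$, and $\dia{\bc}=\blacklozenge$. For a word $\Pi=\s_1\cdots\s_n$ with $n\geq0$, put $\dia{\Pi}=\dia{\s_1}\cdots\dia{\s_n}$ and $\overline{\Pi}=\sbar_n\cdots\sbar_1$.

A \emph{general path axiom} has the form $\dia{\Pi}A\to\dia{\Sigma}A$. It is a \emph{path axiom} if $\Sigma$ is a single letter; $\Pi$ may still be empty. Throughout, $\GP$ is an arbitrary set of general path axioms and $P$ is an arbitrary set of path axioms. The calculi below are those of~\cite{CLRT21}, where the extensions are written $\SKT+\mathit{NestSt}(\GP)$ and $\LKt+\mathit{LabSt}(\GP)$. Neither contains cut.

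\subsection{The Shallow Nested Calculi}

\emph{Nested sequents} are given by $X ::= \varepsilon \mid A \mid X,X \mid \wc\{X\} \mid \bc\{X\}$. The comma is associative and commutative, with unit $\varepsilon$. We write $\Pi\{Y\}$ for $\s_1\{\cdots\s_n\{Y\}\cdots\}$, which is $Y$ when $\Pi$ is empty.

\begin{definition}[The Calculus $\SKT+\GP$~\cite{Kas94,Kra96,GPT11}]
The \emph{logical} rules are
\begin{gather*}
\frac{}{X,p,\overline{p}}\,\id \qquad
\frac{X,A,B}{X,A\lor B}\,(\lor) \qquad
\frac{X,A\qquad X,B}{X,A\land B}\,(\land)\\[1ex]
\frac{X,\s\{A\}}{X,[\s]A}\,\boxr \qquad
\frac{X,\s\{Y,A\},\dia{\s}A}{X,\s\{Y\},\dia{\s}A}\,\diar
\end{gather*}
and the \emph{structural} rules are
\[
\frac{X}{X,Y}\,\wk \qquad
\frac{X,Y,Y}{X,Y}\,\ctr \qquad
\frac{X,\s\{Y\}}{\sbar\{X\},Y}\,\disp \qquad
\frac{X,\Sigma\{Y\}}{X,\Pi\{Y\}}\,\gpr
\]
with one rule $\gpr$ for each axiom $\dia{\Pi}A\to\dia{\Sigma}A$ in $\GP$.
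\end{definition}

The display rule $\disp$ stands for the two residuation rules $(\mathsf{rf})$ and $(\mathsf{rp})$ of~\cite{CLRT21}. Each of these undoes the other.

\subsection{The Labeled Calculi}

A \emph{labeled sequent} $\Lambda$ consists of a finite set of \emph{relational atoms} $Rxy$ and a finite multiset of \emph{labeled formulae} $x:A$. We write $R_\wc xy$ for $Rxy$ and $R_\bc xy$ for $Ryx$. Thus $R_\s xy$ and $R_\sbar yx$ are the same atom.

For $\Pi=\s_1\cdots\s_n$, a \emph{$\Pi$-walk from $x$ to $y$}, written $R_\Pi xy$, is a sequence of atoms
\[
R_{\s_1}x_0x_1,\ \ldots,\ R_{\s_n}x_{n-1}x_n \qquad\text{with } x_0=x \text{ and } x_n=y .
\]
Labels and atoms may repeat, and $n=0$ forces $x$ and $y$ to coincide. Read backward, it is a $\overline{\Pi}$-walk from $y$ to $x$.

\begin{definition}[The Calculus $\LKt+\GP$~\cite{Bor08,CLRT21}]
The \emph{logical} rules are
\begin{gather*}
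\frac{}{\Lambda,x:p,x:\overline{p}}\,\id \qquad
\frac{\Lambda,x:A,x:B}{\Lambda,x:A\lor B}\,(\lor) \qquad
\frac{\Lambda,x:A\qquad \Lambda,x:B}{\Lambda,x:A\land B}\,(\land)\\[1ex]
\frac{\Lambda,R_\s xy,y:A}{\Lambda,x:[\s]A}\,\boxr \qquad
\frac{\Lambda,R_\s xy,x:\dia{\s}A,y:A}{\Lambda,R_\s xy,x:\dia{\s}A}\,\diar
\end{gather*}
where the label $y$ of $\boxr$ does not occur in the conclusion. Each axiom $\dia{\Pi}A\to\dia{\Sigma}A$ in $\GP$ gives a \emph{structural} rule
\[
\frac{\Lambda,R_\Pi xy,R_\Sigma xy}{\Lambda,R_\Pi xy}\,\gpr
\]
in which the inner labels of the $\Sigma$-walk are distinct and fresh.
\end{definition}

In both calculi we write $\pathr$ for $\gpr$ when the axiom is a path axiom. Read upward, the labeled rule $\pathr$ adds the single atom $R_\s xy$.

\begin{remark}\label{rem:eq}
If $\Pi$ and $\Sigma$ are both empty, $\gpr$ does nothing. If only $\Sigma$ is empty, its premise contains the equation $x=y$ in place of $R_\Sigma xy$. In that case~\cite{CLRT21} adds the equality rules of~\cite{Neg05} without listing them. We need only replacement: read upward, and in the presence of $x=y$, one may add $x:A$ given $y:A$, and $R_\s xz$ given $R_\s yz$. Equations never arise for path axioms.
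\end{remark}

\section{Labeled Polytrees as Nested Sequents}\label{sec:poly}

\begin{definition}[Polytree Sequent]
A labeled sequent $T$ is a \emph{polytree sequent} if its labels form a tree when each relational atom is read as an undirected edge. In particular, $T$ contains no loop $Rxx$ and no pair $Rxy,Ryx$.
\end{definition}

\begin{definition}[The Translations $T_x$ and $\Lab$]
Root a polytree sequent $T$ at one of its labels $x$. Starting from the leaves, assign to each label $u$ a nested sequent $N(u)$. It consists of the formulae labeled by $u$, together with $\s\{N(v)\}$ for each child $v$ of $u$, where $R_\s uv$ is the atom joining $u$ to $v$. Put $T_x:=N(x)$.

Conversely, given a nonempty nested sequent $X$, assign distinct labels to its root and to its nestings. This yields a polytree sequent $\Lab(X)$ such that $\Lab(X)_x=X$ for the root label $x$.
\end{definition}

In~\cite{CLRT21}, $T_x$ is written $\mathfrak{N}_x(T)$. Note that $T_x$ represents all of $T$, whichever $x$ is chosen.

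\begin{example}\label{ex:tree}
For $T=Rxy,\,Ryz,\,x:\lozenge p,\,z:\overline{p}$ we have
\[
T_x=\lozenge p,\wc\{\wc\{\overline{p}\}\}, \qquad
T_y=\bc\{\lozenge p\},\wc\{\overline{p}\}, \qquad
T_z=\bc\{\bc\{\lozenge p\}\},\overline{p}.
\]
\end{example}

\begin{lemma}\label{lem:root}
Let $T$ be a polytree sequent.
\begin{enumerate}
\item[(i)] If $R_\s xy\in T$, then $T_x=U,\s\{V\}$ and $T_y=\sbar\{U\},V$ for some $U$ and $V$.
\item[(ii)] For all labels $x$ and $y$ of $T$, the sequent $T_y$ is derivable from $T_x$ by $\disp$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), deleting the edge splits the tree in two. Let $U$ represent the part containing $x$, rooted at $x$, and let $V$ represent the part containing $y$, rooted at $y$. For (ii), follow the path from $x$ to $y$. By (i), each edge costs one application of $\disp$.
\end{proof}

\section{Translating Shallow Nested Proofs into Labeled Proofs}\label{sec:forward}

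We translate into every labeled sequent that contains an image of the given nested sequent. The image need not be injective, and its formulae may already have been decomposed. This makes weakening and contraction disappear.

\begin{definition}[Realization]
For a labeled sequent $\Lambda$, define $x\Vdash_\Lambda X$ (``$\Lambda$ \emph{realizes} $X$ at $x$'') recursively:
\begin{enumerate}
\item[(1)] $x\Vdash_\Lambda\varepsilon$ always holds, and $x\Vdash_\Lambda X,Y$ iff $x\Vdash_\Lambda X$ and $x\Vdash_\Lambda Y$.
\item[(2)] $x\Vdash_\Lambda\s\{X\}$ iff $y\Vdash_\Lambda X$ for some $y$ with $R_\s xy\in\Lambda$.
\item[(3)] $x\Vdash_\Lambda C$ iff $x:C\in\Lambda$ or $C$ is \emph{decomposed} at $x$, which means one of the following:
\begin{itemize}
\item $C=A\lor B$ and $x\Vdash_\Lambda A,B$;
\item $C=A\land B$, and $x\Vdash_\Lambda A$ or $x\Vdash_\Lambda B$;
\item $C=[\s]A$ and $x\Vdash_\Lambda\s\{A\}$.
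\end{itemize}
\end{enumerate}
\end{definition}

Realization is decidable, and it \emph{persists} from the conclusion of a labeled inference to each premise. Indeed, the only item of the conclusion that a premise can lack is the principal formula of $(\lor)$, $(\land)$, or $\boxr$, and that formula is decomposed in the premise.

\begin{theorem}\label{thm:forward}
Every derivation $\der$ of $X$ in $\SKT+\GP$ can be effectively translated into a derivation of $\Lab(X)$ in $\LKt+\GP$.
\end{theorem}

\begin{proof}
Since $\Lab(X)$ realizes $X$ at its root, it suffices to construct a derivation of any $\Lambda$ such that $x\Vdash_\Lambda X$ for some $x$. We use induction on $\der$.

\textbf{Base case.} Literals are never decomposed. So if $\der$ is an instance of $\id$, then $\Lambda$ contains $x:p$ and $x:\overline{p}$, and is an instance of $\id$ as well.

\textbf{Inductive step.} Consider the last inference of $\der$. We apply zero or more labeled rules upward from $\Lambda$, so that each resulting sequent realizes a premise of that inference. The induction hypothesis then completes the derivation. Persistence is used tacitly.

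\emph{Rules $\wk$ and $\ctr$.} The premise is already realized at $x$.

\emph{Rule $\disp$.} If $x\Vdash_\Lambda\sbar\{Y\},Z$, choose $y$ with $R_\sbar xy\in\Lambda$ and $y\Vdash_\Lambda Y$. Then $y\Vdash_\Lambda Y,\s\{Z\}$.

\emph{Rules $(\lor)$, $(\land)$, and $\boxr$.} Let $C$ be the principal formula. If $C$ is decomposed at $x$, then a premise is already realized at $x$. Otherwise $x:C\in\Lambda$, and we apply the labeled rule of the same name. Each of its premises realizes the corresponding nested premise at $x$.

\emph{Rule $\diar$.} Suppose $x\Vdash_\Lambda Y,\s\{Z\},\dia{\s}A$. Diamonds are never decomposed, so $x:\dia{\s}A\in\Lambda$. Choose $y$ with $R_\s xy\in\Lambda$ and $y\Vdash_\Lambda Z$, and add $y:A$ by $\diar$. Now $Y,\s\{Z,A\},\dia{\s}A$ is realized at $x$.

\emph{Rule $\gpr$.} If $x\Vdash_\Lambda Y,\Pi\{Z\}$, then $\Lambda$ contains a $\Pi$-walk from $x$ to some $y$ with $y\Vdash_\Lambda Z$. The labeled rule $\gpr$ adds a $\Sigma$-walk from $x$ to $y$, after which $Y,\Sigma\{Z\}$ is realized at $x$.

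If the rule adds $x=y$ instead, use the replacement rules of Remark~\ref{rem:eq} to copy each $y:A$ and each $R_\s yz$ of $\Lambda$ to $x$. By induction on clauses (1)--(3), everything that $\Lambda$ realizes at $y$ is now realized at $x$. In particular, $Y,Z$ is realized at $x$.\footnote{If equations are handled by substituting $x$ for $y$, the same conclusion holds, because substitution preserves realization.}
\end{proof}

\section{Translating Labeled Proofs into Shallow Nested Proofs}\label{sec:back}

Fix a set $P$ of path axioms. We first show that one copy of a polytree sequent can be absorbed into another, and then use this to translate derivations.

\subsection{Absorbing a Copy of a Sequent}

\begin{definition}[Structural Order]
Write $X\preceq Y$ if, for every $Z$, the sequent $Z,Y$ is derivable from $Z,X$ by the structural rules of $\SKT+P$.
\end{definition}

This relation is reflexive and transitive. Each instance of it proved below comes with an explicit sequence of inferences, schematic in $Z$. A double line in a derivation stands for zero or more structural inferences.

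\begin{lemma}\label{lem:order}
The following hold for all nested sequents $X,Y,U,V$.
\begin{enumerate}
\item[(i)] If $X\preceq Y$, then $\s\{X\}\preceq\s\{Y\}$.
\item[(ii)] $\s\{\sbar\{U\},V\}\preceq U,\s\{V\}$.
\item[(iii)] If $\dia{\Pi}A\to\dia{\s}A$ is in $P$, then $\s\{Y\}\preceq\Pi\{Y\}$ and $\sbar\{Y\}\preceq\overline{\Pi}\{Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first half of (iii) is the rule $\pathr$. From left to right, the derivations below prove (i), (ii), and the second half of (iii).
\begin{center}
\small
\AxiomC{$Z,\s\{X\}$}
\RightLabel{$\disp$}
\UnaryInfC{$\sbar\{Z\},X$}
\doubleLine\RightLabel{$X\preceq Y$}
\UnaryInfC{$\sbar\{Z\},Y$}
\RightLabel{$\disp$}
\UnaryInfC{$Z,\s\{Y\}$}
\DisplayProof
\qquad
\AxiomC{$Z,\s\{\sbar\{U\},V\}$}
\RightLabel{$\disp$}
\UnaryInfC{$\sbar\{Z\},\sbar\{U\},V$}
\doubleLine\RightLabel{(i)}
\UnaryInfC{$\sbar\{Z,U\},\sbar\{Z,U\},V$}
\RightLabel{$\ctr$}
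\UnaryInfC{$\sbar\{Z,U\},V$}
\RightLabel{$\disp$}
\UnaryInfC{$Z,U,\s\{V\}$}
\DisplayProof
\qquad
\AxiomC{$Z,\sbar\{Y\}$}
\RightLabel{$\disp$}
\UnaryInfC{$\s\{Z\},Y$}
\RightLabel{$\pathr$}
\UnaryInfC{$\Pi\{Z\},Y$}
\doubleLine\RightLabel{$\disp$}
\UnaryInfC{$Z,\overline{\Pi}\{Y\}$}
\DisplayProof
\end{center}
The middle derivation applies (i) to $Z\preceq Z,U$ and to $U\preceq Z,U$, both of which hold by $\wk$. The last step on the right applies $\disp$ once for each letter of $\Pi$.
\end{proof}

\begin{definition}[Closure]
For a polytree sequent $T$, let $\cl(T)$ be the least set of relational atoms that contains those of $T$ and satisfies the following condition. If $\dia{\Pi}A\to\dia{\s}A$ is in $P$ and $\cl(T)$ contains a $\Pi$-walk from $x$ to $y$, then $R_\s xy\in\cl(T)$.
\end{definition}

An axiom with $\Pi$ empty puts a loop on every label, including the labels outside $T$. The next lemma shows that such labels never become connected to $T$.

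\begin{lemma}[Absorption]\label{lem:absorb}
Let $x$ be a label of a polytree sequent $T$, and let $R_\s xy\in\cl(T)$. Then $y$ is a label of $T$, and $\s\{T_y\}\preceq T_x$.
\end{lemma}

\begin{proof}
We use induction on the stage at which the atom enters $\cl(T)$, for all $\s$, $x$, and $y$ at once.

\textbf{Base case.} If $R_\s xy\in T$, then Lemmas~\ref{lem:root}(i) and~\ref{lem:order}(ii) give
\[
\s\{T_y\}\;=\;\s\{\sbar\{U\},V\}\;\preceq\;U,\s\{V\}\;=\;T_x .
\]

\textbf{Inductive step.} The atom was added either as $R_\s xy$, from a $\Pi$-walk from $x$ to $y$, or as $R_\sbar yx$, from a $\Pi$-walk from $y$ to $x$. Let $\s_1\cdots\s_n$ be $\Pi$ in the first case and $\overline{\Pi}$ in the second. In both cases there are atoms $R_{\s_i}x_{i-1}x_i$ of earlier stages, with $x_0=x$ and $x_n=y$, and Lemma~\ref{lem:order}(iii) gives $\s\{T_y\}\preceq\s_1\{\cdots\s_n\{T_y\}\cdots\}$.

Apply the induction hypothesis for $i=1,\ldots,n$ in turn. It shows that $x_i$ is a label of $T$ and that $\s_i\{T_{x_i}\}\preceq T_{x_{i-1}}$. By Lemma~\ref{lem:order}(i), we may use these inequalities from the innermost nesting outward:
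\[
\s\{T_y\}\;\preceq\;\s_1\{\cdots\s_n\{T_{x_n}\}\cdots\}\;\preceq\;\s_1\{\cdots\s_{n-1}\{T_{x_{n-1}}\}\cdots\}\;\preceq\;\cdots\;\preceq\;T_{x_0}=T_x .
\]
For $n=0$, the first inequality already reads $\s\{T_x\}\preceq T_x$.
\end{proof}

\subsection{Translating Derivations}

\begin{definition}[Skeleton]
A polytree sequent $T$ is a \emph{skeleton} of a labeled sequent $\Lambda$ if $\Lambda$ is obtained from $T$ by adding zero or more atoms of $\cl(T)$.
\end{definition}

\begin{theorem}\label{thm:back}
Let $x$ be a label of a polytree sequent $T$. Every derivation $\der$ of $T$ in $\LKt+P$ can be effectively translated into a derivation $\der'$ of $T_x$ in $\SKT+P$. Moreover, once structural inferences are ignored, $\der$ and $\der'$ have the same tree of rule names and principal formulae.
\end{theorem}

\begin{proof}
A polytree sequent is a skeleton of itself. We may therefore prove the more general claim in which $\der$ derives any $\Lambda$ with skeleton $T$. We use induction on $\der$. By Lemma~\ref{lem:root}(ii), it suffices to derive $T_x$ for one label $x$ of our choice. When the last inference is logical, we choose the label of its principal formula. This is a label of $T$, because $T$ and $\Lambda$ have the same labeled formulae.

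\textbf{Base case.} If $\Lambda$ contains $x:p$ and $x:\overline{p}$, then $T_x$ is an instance of $\id$.

\textbf{Inductive step.} There are three cases.

\emph{Rule $\pathr$.} All atoms of $\Lambda$ lie in $\cl(T)$, hence so does the atom added in the premise. Thus $T$ is a skeleton of the premise too, and the induction hypothesis gives the result.

\emph{Rules $(\lor)$, $(\land)$, and $\boxr$.} Write $T_x=U,C$, where $x:C$ is principal. For each premise, change $T$ in the same way that the rule changes $\Lambda$, and call the result $T'$. This is a polytree sequent: the propositional rules leave the tree unchanged, and $\boxr$ attaches a fresh leaf. Since $\cl(T)\subseteq\cl(T')$, it is a skeleton of that premise. The induction hypothesis gives a derivation of each $T'_x$, that is, of
\[
U,A,B \ \text{ for } (\lor); \qquad U,A \ \text{ and } \ U,B \ \text{ for } (\land); \qquad U,\s\{A\} \ \text{ for } \boxr .
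\]
The $\SKT$ rule of the same name yields $U,C$.

\emph{Rule $\diar$.} Here $\Lambda$ contains $x:\dia{\s}A$ and $R_\s xy$, and the premise is $\Lambda,y:A$. By Lemma~\ref{lem:absorb}, $y$ is a label of $T$, so $T,y:A$ is a skeleton of the premise. Rooted at $y$, this skeleton is $T_y,A$, which is derivable by the induction hypothesis. Continue as follows:
\begin{center}
\AxiomC{$T_y,A$}
\RightLabel{$\wk$}
\UnaryInfC{$\sbar\{\dia{\s}A\},T_y,A$}
\RightLabel{$\disp$}
\UnaryInfC{$\dia{\s}A,\s\{T_y,A\}$}
\RightLabel{$\diar$}
\UnaryInfC{$\dia{\s}A,\s\{T_y\}$}
\doubleLine\RightLabel{Lemma~\ref{lem:absorb}}
\UnaryInfC{$\dia{\s}A,T_x$}
\RightLabel{$\ctr$}
\UnaryInfC{$T_x$}
\DisplayProof
\end{center}
The contraction applies because $\dia{\s}A$ occurs at the top level of $T_x$.

This completes the induction. Each logical inference has produced exactly one logical inference, with the same name and principal formula, and every other inference of $\der'$ is structural. The construction is effective. In particular, Lemma~\ref{lem:absorb} requires no search, since the walks that put an atom into $\cl(T)$ are supplied by the $\pathr$ inferences lower on the same branch of the input derivation.
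\end{proof}

\begin{example}
Let $P=\{\lozenge\lozenge A\to\lozenge A\}$, and let $T$ be as in Example~\ref{ex:tree}. The labeled derivation on the left passes through sequents whose underlying graph is a triangle. Its translation is on the right.
\begin{center}
\small
\AxiomC{}
\RightLabel{$\id$}
\UnaryInfC{$Rxy,Ryz,Rxz,x:\lozenge p,z:\overline{p},z:p$}
\RightLabel{$(\lozenge)$}
\UnaryInfC{$Rxy,Ryz,Rxz,x:\lozenge p,z:\overline{p}$}
\RightLabel{$\pathr$}
\UnaryInfC{$Rxy,Ryz,x:\lozenge p,z:\overline{p}$}
\DisplayProof
\qquad
\AxiomC{}
\RightLabel{$\id$}
\UnaryInfC{$T_z,p$}
\doubleLine\RightLabel{$\wk,\disp$}
\UnaryInfC{$\lozenge p,\wc\{T_z,p\}$}
\RightLabel{$(\lozenge)$}
\UnaryInfC{$\lozenge p,\wc\{T_z\}$}
\RightLabel{$\pathr$}
\UnaryInfC{$\lozenge p,\wc\{\wc\{T_z\}\}$}
\doubleLine\RightLabel{$\wc\{T_z\}\preceq T_y$}
\UnaryInfC{$\lozenge p,\wc\{T_y\}$}
\doubleLine\RightLabel{$\wc\{T_y\}\preceq T_x$}
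\UnaryInfC{$\lozenge p,T_x$}
\RightLabel{$\ctr$}
\UnaryInfC{$T_x$}
\DisplayProof
\end{center}
\end{example}

\section{Concluding Remarks}\label{sec:end}

Theorems~\ref{thm:forward} and~\ref{thm:back} are the two translation theorems of~\cite{CLRT21}, for the same calculi, axioms, and end sequents. The second also records that the logical inferences are preserved. The reason cut can be avoided is that $\SKT$ contracts arbitrary structures, so an entire sequent can serve as one of its own neighbors. The propagation calculi constructed in~\cite{CLRT21} remain useful for proof search and interpolation, but the translations do not need them.

Two limitations should be noted. First, Lemma~\ref{lem:absorb} repeats the justification of an atom each time that atom is used, so we claim no polynomial bound on the size of the output. Second, as in~\cite{CLRT21}, the translation into the display calculus covers path axioms only. When $\Sigma$ has two or more letters, the labeled rule $\gpr$ creates fresh labels that lie on a cycle and may later receive formulae. A skeleton in our sense then need not exist. Lyon~\cite{Lyo24} handles such axioms for strict proofs, and we leave open whether absorption can be adapted to arbitrary ones.

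\end{document}
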